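\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title{Even sets of nodes on surfaces of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study which numbers occur as cardinalities of even sets of nodes on nodal
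surfaces of degree $d$ in $\PP^3$. Such a number is divisible by $4$, and by $8$
if $d$ is even. We show that this is the only restriction between $Cd^{5/2}$ and
$\frac{9}{32}d^3-Cd^{5/2}$, where $C$ is an absolute constant. The lower end of
this range has the optimal order of magnitude: almost no number of smaller order
occurs.

All the surfaces come from one construction. They are determinants of symmetric
maps $\varphi:\E^\vee\ra\E$, where the rank $5$ bundle $\E$ is obtained from a
point of large height on a family of elliptic quartic curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F\subset\PP^3$ be a complex surface of degree $d$ whose only singularities
are nodes. A set $\Delta$ of nodes of $F$ is {\em even} if some double cover of
$F$ is branched exactly in $\Delta$. Even sets are the words of the binary code
of $F$, and their cardinalities are the input for the bounds on the number of
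nodes of quintics and sextics proven by Beauville \cite{Bea} and by Jaffe and
Ruberman \cite{JR}. One would therefore like to know the set
$$T(d):=\{\,|\Delta| \;:\; \Delta\neq\emptyset
\text{ is an even set on a nodal surface of degree } d\,\}.$$

Two restrictions hold in every degree. By \cite[Prop. 2.11, 2.13]{Ca}, every
$t\in T(d)$ is divisible by $4$, and by $8$ if $d$ is even: we call such integers
{\em admissible}. By Miyaoka's inequality \cite{miya},
$t\leq\frac49 d(d-1)^2$.

In low degree the answer is the following (cf. \cite{Bea}, \cite{Ca},
\cite{CaCa}), the last line being the main theorem of Catanese and Tonoli
\cite{CT}:
$$
\begin{tabular}{cl}
$d=3$ & $T(d)=\{4\}$ \\
$d=4$ & $T(d)=\{8,16\}$ \\
$d=5$ & $T(d)=\{16,20\}$ \\
$d=6$ & $T(d)=\{24,32,40,56\}$.
\end{tabular}
$$
The sextics with an even set of $56$ nodes were later obtained from curves of
genus three by van Geemen and Zhao \cite{GZ}, and the codes of surfaces of degree
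at most $6$ are studied at length in \cite{Cetal}. Endra\ss\ \cite{End} found the
minimum of $T(d)$ for $d=7,8,10$, and a gap right after it.

For large $d$ the classical source of examples is given by determinants of
symmetric matrices of forms \cite{Ca}; matrices of linear forms give
$\frac16(d^3-d)$ nodes. Symmetric maps into globally generated bundles cannot
give more than $\frac14d^3$ (remark \ref{quarter}), and pulling back the sextics
of \cite{CT} by finite maps of $\PP^3$ gives the single value $\frac7{27}d^3$
when $6$ divides $d$.

The missing value $48$ in degree $6$, and the gaps found by Endra\ss, raise the
question whether $T(d)$ remains a sparse and irregular set as $d$ grows. It does
not.

\medskip
{\bf Main Theorem A.}
{\em There is an absolute constant $C$ such that, for every degree $d$, every
admissible integer $t$ with
$$Cd^{5/2}\ \leq\ t\ \leq\ \frac9{32}\,d^3-Cd^{5/2}$$
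is the cardinality of an even set of nodes on a nodal surface of degree $d$ in
$\PP^3$.}
\medskip

Below this range the opposite happens.

\medskip
{\bf Main Theorem B.}
{\em Let $d\geq4$ and let $t\in T(d)$ be smaller than $d^3/1296$. Then there is
an integer $i$, $1\leq i\leq d/12$, with
$$i(d-4i)^2\ \leq\ t\ \leq\ i\,d(d-1).$$
Consequently, for $0<x<d^3/1296$, at most $92\,x^3/d^5$ elements of $T(d)$ are
$\leq x$.}
\medskip

Thus, if $x=o(d^{5/2})$, only $o(x)$ integers up to $x$ occur. The two theorems
together locate the place where the gaps stop.

\medskip
{\bf Corollary C.}
{\em For $d$ large, the biggest admissible integer $t\leq d^3/4$ which does not
belong to $T(d)$ lies between $d^{5/2}/200$ and $Cd^{5/2}$.}
\medskip

These results fall short of a complete description of $T(d)$. Asymptotically,
Main Theorem A covers a proportion $81/128$ of the admissible integers allowed by
Miyaoka's inequality, and we do not decide what happens between $\frac9{32}d^3$
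and $\frac49d^3$. We have not optimized $C$, so the theorem is a statement about
large degrees.

Main Theorem B is proven in section 1. The method, which is to compare
Riemann--Roch with the contact surface of smallest degree, follows \cite{End}.

The rest of the paper is devoted to Main Theorem A. As in \cite{CaCa} and
\cite{CT}, the surface is the determinant of a symmetric map
$\varphi:\E^\vee\ra\E$ (section 2), and as in \cite{CT} we present $\E$ as a
kernel and $\varphi$ as a bigger symmetric matrix with a prescribed null space.
The new point is where this null space comes from. We take two quadratic forms
$A,B$ in four variables, whose coefficients are polynomials of small degree on
$\PP^3$, and a common zero $p$ of $A$ and $B$. The group law of the elliptic
curve $A=B=0$ turns $p$ into other common zeros $b$, of arbitrarily large degree
(section 3). For any forms $x,y,h$ the matrix
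\begin{equation}\label{matrix}
\begin{pmatrix}
xA+yB & Ab & Bb\\
{}^t(Ab) & hy^2 & -hxy\\
{}^t(Bb) & -hxy & hx^2
\end{pmatrix}
\end{equation}
annihilates the vector $(b,-x,-y)$, hence it defines a symmetric map of rank $5$
bundles. In section 4 we show that its determinant is a nodal surface. This rests
on a transversality property of $b$, of the kind studied by Ulmer and Urz\'ua
\cite{UU} for multiples of a section of an elliptic surface; we prove directly
what we need. In section 5 we vary the discrete data so as to reach every
admissible number in the stated range.

\section{Excluding via contact surfaces}

In this section $F$ is a nodal surface of degree $d\geq4$ and $\Delta$ is an even
set of $t>0$ nodes. Let $\pi:\tilde F\ra F$ be the minimal resolution, $H$ the
pull back of a plane section and $E_P$ the exceptional curve over a node $P$.
There is a divisor $L$ with $2L\equiv\sum_{P\in\Delta}E_P$, and we set
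$\F:=\pi_*\hol_{\tilde F}(-L)$.

We use the following standard facts (cf. \cite{Ca}, \cite{CaCa}). The sheaf $\F$
is reflexive of rank one, and the multiplication $\F\otimes\F\ra\hol_F$
identifies it with its dual. One has $H^0(\F(j))=0$ for $j\leq0$, and
\begin{equation}\label{RR}
\chi(\F(j))=\chi(\hol_F(j))-\frac t4,\qquad h^2(\F(j))=h^0(\F(d-4-j)).
\end{equation}

We also use a special case of Max Noether's theorem \cite[Thm. 2.1]{Har}: on a
smooth plane curve of degree $d$, a line bundle of degree $jd$, with
$0\leq j\leq d-3$, has at most $\binom{j+2}2$ independent sections.

\begin{lem}\label{delta}
Set $\delta(j):=h^0(\hol_F(j))-h^0(\F(j))$. Then $t\geq8\,\delta(j)$ for
$0\leq j\leq(d-4)/2$.
\end{lem}

\begin{proof}
Restrict $\F$ to a smooth plane section. For $0\leq j\leq d-3$, Noether's theorem
gives $h^0(\F(j))-h^0(\F(j-1))\leq\binom{j+2}2$, that is,
$\delta(j)\geq\delta(j-1)$. Since $H^1(\hol_F(j))=0$, (\ref{RR}) yields
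$$\frac t4=\delta(j)+\delta(d-4-j)+h^1(\F(j)),$$
and this is at least $2\delta(j)$ for $0\leq j\leq(d-4)/2$.
\end{proof}

\begin{prop}\label{bounds}
Let $i\geq1$ be the smallest integer with $H^0(\F(i))\neq0$.
\begin{enumerate}
\item One has $t\leq i\,d(d-1)$.
\item If $i\leq d/12$, then $t\geq i(d-4i)^2$.
\item If $i>d/12$, then $t\geq d^3/1296$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The partial derivatives of the equation of $F$ generate the ideal of the set
of all nodes. Hence $(d-1)H-\sum_PE_P$, the sum being over all nodes, is base
point free. Its intersection number with the effective class $iH-L$ is
$i\,d(d-1)-t$.

(2) Let $\sigma\neq0$ be a section of $\F(i)$. Its square is the restriction of a
form $g$ of degree $2i$, the equation of a contact surface. The form $g$ is
square free. Indeed, if $g=g_1^2g_2$ with $\deg g_1>0$, then $\sigma/g_1$ has no
poles, because its square has none, and this contradicts the minimality of $i$.

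Let $\sigma'$ be a section of $\F(j)$, with $i+j<d/2$, and write
$\sigma'^2=g'$, $\sigma\sigma'=g''$ for forms $g',g''$. The form $gg'-g''^2$
vanishes on $F$ and has degree $<d$, so it is zero. Therefore $g$ divides $g''$,
and $\sigma'=(g''/g)\,\sigma$. This shows that
$H^0(\F(j))=\sigma\cdot H^0(\hol_F(j-i))$.

For $j=\lfloor d/2\rfloor-i-1$ we obtain
$$\delta(j)=\sum_{r=j-i+1}^{j}\binom{r+2}2\ \geq\ \frac i2\,(j-i+2)^2\ \geq\
\frac i8\,(d-4i)^2,$$
and lemma \ref{delta} applies.

(3) For $j=\lfloor d/12\rfloor<i$ we have
$\delta(j)=\binom{j+3}3\geq\frac16(d/12)^3$, and lemma \ref{delta} applies again.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
The first assertion is contained in proposition \ref{bounds}. The $i$-th interval
lies strictly between $id^2-8i^2d$ and $id^2$, so it contains at most $8i^2d$
integers. Its elements are at least $\frac49id^2$, because $i\leq d/12$. Hence
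only the intervals with $i\leq9x/(4d^2)$ meet $[1,x]$, and together they contain
at most $8d\,(9x/(4d^2))^3\leq92\,x^3/d^5$ integers.
\end{proof}

\section{Symmetric maps and the number of nodes}

We write $\hol$ for $\hol_{\PP^3}$. In order to treat odd and even $d$ together,
we call {\em twisted bundle} a symbol $\E=\E_0(d/2)$, where $\E_0$ is a vector
bundle on $\PP^3$. Its Chern roots are those of $\E_0$ increased by $d/2$, and
its dual is the twisted bundle $\E_0^\vee(-d/2)$. The square
$S^2\E=(S^2\E_0)(d)$ is an ordinary bundle, and so is the sheaf of homomorphisms
between two twisted bundles. The twisted line bundles are the $\hol(n)$ with
$n\in\frac d2+\Z$. We denote by $s_r(\E)$ the sum of the $r$-th powers of the
Chern roots, regarded as a rational number.

The next lemma is essentially the easy direction of the structure theorem of
\cite{CaCa}.

\begin{lem}\label{count}
Let $\E$ be a twisted bundle with $c_1(\E)=d/2$, and let $\varphi:\E^\vee\ra\E$
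be a symmetric map such that $\det\varphi$ is the equation of a nodal surface
$F$. Then $F$ has an even set of nodes of cardinality
$$t=\frac{d^3}6-\frac43\,s_3(\E).$$
\end{lem}

\begin{proof}
The sheaf $\F:=(\coker\varphi)(-d/2)$ is Cohen--Macaulay of rank one on $F$,
hence reflexive. The symmetry of $\varphi$ gives
$\F\cong\mathcal Ext^1(\F,\hol(-d))\cong\mathcal Hom(\F,\hol_F)$. So $\F$ is the
sheaf associated to an even set, namely the set of nodes where $\F$ is not
invertible.

We evaluate the Hilbert polynomials in (\ref{RR}) at $j=d/2-2$. Since
$\chi(\hol(z-2))=(z^3-z)/6$, their values are $\frac13(s_3(\E)-d/2)$ for $\F$ and
$\frac13(d^3/8-d/2)$ for $\hol_F$. The difference is $t/4$.
\end{proof}

\begin{rem}\label{quarter}
In terms of the Chern classes of $\E$,
$$t=4(c_1c_2-c_3)=\frac{d^3}4-2c_3-2(c_1^3-2c_1c_2+c_3).$$
If $\E$ is globally generated, then $c_3$ and $c_1^3-2c_1c_2+c_3$ are non
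negative, whence $t\leq d^3/4$. The bundle of \cite{CT}, with Chern classes
$3,6,4$, gives $t=56>6^3/4$.
\end{rem}

\begin{defn}
A hypersurface in a smooth variety $M$ is {\bf nodal in codimension three} if,
outside a closed subset of codimension $\geq4$ in $M$, it is at each point either
smooth or given by $z_1z_2=z_3^2$, where $z_1,z_2,z_3$ are part of a system of
analytic coordinates.
\end{defn}

We shall use Bertini's theorem in the following form. Suppose that a family of
maps $M'\ra M$ of smooth varieties is parametrized by a vector space $S$, and
that $S\times M'\ra M$ is a smooth morphism. Then a general member is transversal
to any finite number of given smooth locally closed subvarieties of $M$. In
particular, pulling back by it does not decrease codimensions, and preserves both
reduced divisors and hypersurfaces which are nodal in codimension three. This
applies to the sections of a globally generated bundle, with $M$ the total space.

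\section{Pencils of quadrics through a point}

We identify quadratic forms on $\C^4$ with symmetric matrices. Fix a point
$p\in\PP(\C^4)$, and let $N\cong\C^9$ be the space of quadratic forms vanishing
at $p$. Let $\Omega\subset N\times N$ be the open set of pairs $(A,B)$ such that
the scheme $\{A=B=0\}$ is an integral curve which is smooth at $p$.

\begin{lem}\label{strata}\
\begin{enumerate}
\item The hypersurface $\{\det=0\}\subset N$ is nodal in codimension three.
\item The pairs $(A,B)$ for which $\det(xA+yB)$ vanishes identically in $x,y$
form a subset of codimension $\geq3$ of $N\times N$.
\item The complement of $\Omega$ has codimension $\geq2$ in $N\times N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a form $Q$ of corank one, with kernel spanned by $v$, the differential of
$\det$ is proportional to evaluation at $v$. It vanishes on $N$ only if $Qp=0$.
In that case take $p$ as first basis vector. The determinant is then a quadratic
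form in the last three entries of the first row, and this form is nondegenerate
near $Q$.

If $Q$ has corank two and $Qp\neq0$, restriction to $\ker Q$ maps $N$ onto the
space of binary quadratic forms. Hence the three entries of the $2\times2$ Schur
complement are part of a coordinate system at $Q$, and we get the equation
$z_1z_2=z_3^2$.

There remain the forms of corank $\geq2$ with $Qp=0$, and those of corank
$\geq3$. Both sets have codimension $\geq4$.

(2) By (1) the cone $\{\det=0\}\subset N$ is irreducible, since two components
would meet in codimension two. So $\{\det A=\det B=0\}$ is irreducible of
codimension two. It contains the pair $(z_1z_2,z_3z_4)$, whose general linear
combination is nondegenerate.

(3) Let $I$ be the variety of triples $(A,B,z)$, where $A,B$ are arbitrary
quadratic forms and $z\in\PP(\C^4)$ is a common zero. It has dimension $21$, and
it is a $GL_4$-homogeneous vector bundle over $\PP(\C^4)$ with fibre $N\times N$
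over $p$. So we may count codimensions in $I$.

The triples for which $Az$ and $Bz$ are dependent form an irreducible set of
dimension $19$. Its image is the set of pairs which do not define a smooth curve,
and it contains pairs defining an integral nodal quartic. Therefore the pairs
which do not define an integral curve form a set of dimension $\leq18$. Those
which do not define a curve at all have a common factor, and form a set of
dimension $11$. So the inverse image of all these pairs in $I$ has dimension
$\leq19$.
\end{proof}

Fix now an integer $m\equiv1\ (4)$, possibly negative. For $(A,B)\in\Omega$ the
curve $D=\{A=B=0\}$ has degree $4$ and arithmetic genus one, so its smooth points
correspond bijectively to the line bundles of degree one. We define a smooth
point $b\in D$ by
\begin{equation}\label{defb}
\hol_D(b)\cong\hol_D(mp)\otimes\hol_D(1)^{\otimes(1-m)/4}.
\end{equation}
The point $b$ depends algebraically on $(A,B)\in\Omega$.

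Let $b,b'$ span the tangent line to $D$ at $b$, and set
\begin{equation}\label{defrho}
\alpha:=A(b',b'),\qquad\beta:=B(b',b'),\qquad\rho:=\det(\beta A-\alpha B).
\end{equation}
The tangent line is not contained in $D$, so $(\alpha,\beta)\neq(0,0)$, and
$\beta A-\alpha B$ is the unique quadric of the pencil which contains this line.
Locally on $\Omega$, $\rho$ is a regular function, well defined up to a unit.

\begin{lem}\label{double}
The divisor of $\rho$ on $\Omega$ is twice a reduced divisor.
\end{lem}

\begin{proof}
By homogeneity we may let $p$ vary, and work on the open set $I^0\subset I$ of
triples $(A,B,p)$ with $D$ integral and smooth at $p$. For fixed $(A,B)$, the map
$p\mapsto b$ is multiplication by $m$ followed by a translation. It is therefore
\'etale.

Suppose that $\det(xA+yB)\not\equiv0$. Then $\rho$ does not vanish for all
$p\in D$. Otherwise all the tangent lines of $D$ would lie on one quadric cone,
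so they would pass through its vertex, which is impossible in characteristic
zero. The pairs with $\det(xA+yB)\equiv0$ have codimension $\geq2$. It follows
that every component of the divisor of $\rho$ dominates the space of pairs, and
its multiplicity can be read off on a general curve $D$.

For $D$ smooth, the binary quartic $\det(xA+yB)$ has four simple roots. The
chords cutting a given linear system of degree two on $D$ form a ruling of a
quadric of the pencil. This is the classical double cover $\Pic^2(D)\ra\PP^1$,
branched at those four roots. The map $p\mapsto(\beta:-\alpha)$ is the
composition of this double cover with the \'etale map $p\mapsto\hol_D(2b)$. Hence
all the zeros of $\rho$ on $D$ have order exactly two.
\end{proof}

\section{The explicit family}

The main result of this section is the following.

\begin{thm}\label{family}
Let $\G$ be a globally generated vector bundle of rank $4$ on $\PP^3$, with
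$c_1(\G)=c$. Let $d>0$, $a$, $\kappa$, $u$, $j$, $m$ be integers, with $m$ odd,
and set
$$e:=a-\kappa,\qquad l:=d-4a-2c.$$
Assume that $0\leq u\leq e$, $\ l\geq0$, $\ c\leq j\leq\kappa-u$, and
\begin{equation}\label{height}
d-a+3\kappa+c=m^2\,(2j+7\kappa+3c).
\end{equation}
Then there is a nodal surface of degree $d$ with an even set of nodes of
cardinality
\begin{equation}\label{formula}
t=\frac{d^3-l^3}6-\frac43\,s_3\big(\G(a/2)\big)+4(e^2-u^2)(l+2e).
\end{equation}
\end{thm}

Replacing $m$ by $-m$ if necessary, we assume $m\equiv1\ (4)$. Equation
(\ref{height}) implies $a\equiv d\ (2)$, so $\V:=\G(a/2)$ is a twisted bundle. We
set
$$e_1:=e-u,\quad e_2:=e+u,\quad k:=2c_1(\V)=4a+2c,\quad
\gamma:=\frac k2-2e=2\kappa+c.$$

Since $\G^\vee(c)=\Lambda^3\G$ is globally generated of rank $4$, and $j\geq c$,
there is a surjection $\G\ra\hol(j)$. We view it as a subbundle
$$p:\hol(-n_0)\ra\V^\vee,\qquad n_0:=a/2+j.$$
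Let $\N\subset S^2\V$ be the bundle of quadratic forms on $\V^\vee$ which vanish
on $p$. By the Koszul complex, $\N$ is a quotient of
$(\Lambda^2\G\otimes\G)(a-j)$. Since $a-j-e_2=\kappa-u-j\geq0$, both $\N(-e_1)$
and $\N(-e_2)$ are globally generated. We choose general sections
$$A\in H^0(\N(-e_1)),\qquad B\in H^0(\N(-e_2)).$$

Let $W$ be the total space of $\hol(e_1)\oplus\hol(e_2)$, with fibre coordinates
$x,y$, and set $g:=\det(xA+yB)$. Bertini's theorem and lemmas \ref{strata},
\ref{double} give the following properties.

\begin{enumerate}
\item[(a)] The pair $(A,B)$ takes values in $\Omega$ over an open set
$U\subset\PP^3$ whose complement has dimension $\leq1$.
\item[(b)] The divisor of $\rho$ on $U$ is twice a reduced divisor.
\item[(c)] $g$ vanishes identically only on finitely many fibres of $W$.
\item[(d)] Off the zero section of $W$, the hypersurface $\{g=0\}$ is nodal in
codimension three.
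\end{enumerate}
For (d) one uses the maps $xA+yB$ from the complement of the zero section to the
total space of $\N$. As $(A,B)$ varies they form a smooth morphism.

The points $b$ of (\ref{defb}) form a line subbundle of $\V^\vee$ over $U$. By
(a) it extends to a map $b:\hol(-n)\ra\V^\vee$, for some $n\in\frac d2+\Z$.

\begin{lem}\label{degree}
One has $n=d/2-\gamma=l/2+2e$.
\end{lem}

\begin{proof}
Take a general line in $\PP^3$. It lies in $U$. Over it, consider the bundle of
one dimensional subspaces of $\V^\vee$, with tautological class $\xi$ and fibre
class $\Phi$, so that $\xi^4=k/2$. The equations $A=B=0$ define a surface $X$ of
class $(2\xi-e_1\Phi)(2\xi-e_2\Phi)$, all of whose fibres are integral. It is
smooth along $p$ by (a), and elsewhere by Bertini's theorem. On $X$ we have
$$K_X=(\gamma-2)\Phi,\qquad\xi^2=2k-4e=k+2\gamma,\qquad\xi\cdot\Phi=4.$$
By adjunction every section $P$ has $P^2=-\gamma$, whence
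$$-(4P-\xi)^2=8\,\xi\cdot P+14\gamma-k.$$

Let $P_0,P_1$ be the sections given by $p,b$. Then $\xi\cdot P_0=n_0$ and
$\xi\cdot P_1=n$. By (\ref{defb}), and since the fibres are integral, the classes
$4P_1-\xi$ and $m(4P_0-\xi)$ differ by a multiple of $\Phi$. Both are orthogonal
to $\Phi$, so they have the same square:
$$8n+14\gamma-k=m^2(8n_0+14\gamma-k)=4m^2(2j+7\kappa+3c).$$
By (\ref{height}) the right hand side equals $4d+6\gamma-k$.
\end{proof}

Let $W'$ be the total space of $\hol(e_1)\oplus\hol(e_2)\oplus\hol(l)$, with
fibre coordinates $x,y,h$. By lemma \ref{degree}, the matrix (\ref{matrix}) is a
section over $W'$ of the second symmetric power of
$\V\oplus\hol(n-e_1)\oplus\hol(n-e_2)$. It annihilates $(b,-x,-y)$, because
$A(b,b)=B(b,b)=0$. Where this vector is nonzero we define $\E$ by the exact
sequence
\begin{equation}\label{E=ker}
0\ra\E\ra\V\oplus\hol(n-e_1)\oplus\hol(n-e_2)
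\xrightarrow{(b,-x,-y)}\hol(n)\ra0.
\end{equation}
Then $\det\E=\hol(d/2)$, and (\ref{matrix}) induces a symmetric map
$\varphi:\E^\vee\ra\E$.

\begin{lem}\label{det}
One has $\det\varphi=f_0+hg$, where $f_0=\alpha x+\beta y$. Here $\alpha,\beta$
are forms of degrees $d-e_1,d-e_2$ on $\PP^3$, which are given on $U$ by
(\ref{defrho}).
\end{lem}

\begin{proof}
Over $U$ the linear forms $Ab,Bb$ are independent. So there is a local frame
$v_1=b,v_2,v_3,v_4$ of $\V^\vee$ with $A(b,v_i)=\delta_{i2}$ and
$B(b,v_i)=\delta_{i3}$, and we may take $b'=v_4$. Let $w_1,w_2$ be frames of the
duals of the other two summands in (\ref{E=ker}). Then $\E^\vee$ has the frame
$w_1,w_2,v_2,v_3,v_4$, and $v_1=xw_1+yw_2$ in $\E^\vee$. For $h=0$ the matrix of
$\varphi$ has the block form
$$\begin{pmatrix}0&1_2&0\\ 1_2&*&*\\ 0&*&\alpha x+\beta y\end{pmatrix},$$
with determinant $\alpha x+\beta y$.

The remaining part of $\varphi$ is $h\lambda^2$, where $\lambda$ is the linear
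form with values $y,-x,0,0,0$ on our frame. It adds to the determinant $h$ times
the Gram determinant of $xw_1+yw_2,v_2,v_3,v_4$, that is, $h\det(xA+yB)$.

Since $\det\varphi$ is a section of $\hol(d)$, the coefficients $\alpha,\beta$
are sections of $\hol(d-e_1)$, $\hol(d-e_2)$ over $U$. They extend to $\PP^3$ by
(a).
\end{proof}

\begin{prop}\label{nodal}
The hypersurface $\{f_0+hg=0\}\subset W'$ is nodal in codimension three.
\end{prop}

\begin{proof}
Its singular locus is given by
\begin{equation}\label{sing}
f_0=g=0,\qquad df_0+h\,dg=0,
\end{equation}
where the differentials are taken on $W$. Since $\dim W'=6$, we have to examine a
general point of a component $\Sigma$ of this locus with $\dim\Sigma\geq3$. Let
$\Sigma_0$ be the closure of the image of $\Sigma$ in $W$.

\smallskip
{\em Case 1: $dg$ does not vanish identically on $\Sigma_0$.}
Then (\ref{sing}) determines $h$, so $\dim\Sigma_0\geq3$. Moreover $\Sigma_0$ is
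not the zero section, along which $g$ vanishes to order four.

The fibre of $\{f_0=g=0\}$ over a general point of $\PP^3$ is the origin, because
$\rho\not\equiv0$. By (c), only finitely many fibres have dimension two. Hence
$\Sigma_0$ has dimension three and lies over a surface in $\PP^3$, which meets
$U$ by (a).

Over $U$ the hypersurface $\{f_0=0\}$ is smooth. It is parametrized by
$(x,y)=\mu\,(\beta,-\alpha)$, and $g$ restricts to $\mu^4\rho$ on it. By (b), near
a general point of $\Sigma_0$ we can therefore write $g=z^2+f_0w$, where $f_0,z$
are part of a system of analytic coordinates and $\Sigma_0=\{f_0=z=0\}$. The
function $w$ is a unit, since $dg\neq0$. Now
$$f_0+hg=f_0\,(1+hw)+hz^2.$$
On $\Sigma$ we have $1+hw=0$, so $h\neq0$. The functions $f_0$, $1+hw$,
$\sqrt h\,z$ are part of a coordinate system on $W'$, and the equation has the
required form.

\smallskip
{\em Case 2: $dg$ vanishes on $\Sigma_0$.}
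Then so does $df_0$. Hence $\Sigma$ is the full inverse image of $\Sigma_0$, and
$\dim\Sigma_0\geq2$. Along the zero section $df_0=\alpha\,dx+\beta\,dy$, and this
vanishes only outside $U$. So $\Sigma_0$ is not contained in the zero section.

By (d), $\Sigma_0$ is a surface, and at its general point the Hessian of $g$ in
the three transversal directions is nondegenerate. For general $h$ the same holds
for $f_0+hg$. This function is singular along $\Sigma$, so the Morse lemma with
parameters gives the required form.
\end{proof}

\begin{proof}[Proof of Thm. \ref{family}]
Since $e_1,e_2,l\geq0$, we can substitute for $x,y,h$ general forms of these
degrees. By proposition \ref{nodal} and Bertini's theorem, the surface
$$F:\quad\alpha x+\beta y+h\det(xA+yB)=0$$
is nodal. By (a), $x$ and $y$ have no common zero outside $U$. So (\ref{E=ker})
defines a twisted bundle $\E$ on the whole of $\PP^3$, and $F$ is the determinant
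of $\varphi$ by lemma \ref{det}. Finally, as $n=l/2+e_1+e_2$,
$$s_3(\E)=s_3(\V)+(n-e_1)^3+(n-e_2)^3-n^3
=s_3(\V)+\frac{l^3}8-3e_1e_2(l+2e),$$
and lemma \ref{count} gives (\ref{formula}).
\end{proof}

\begin{rem}
Take $\G=\hol^4$, $\kappa=1$, $u=j=0$, and let $m$ be an odd multiple of $3$.
With $a=\frac73m^2-1$ and $d=4a$ we get $t=10a^3+8(a-1)^3$, so that $t/d^3$ tends
to $9/32$. The first case, $m=3$, is a surface of degree $80$ with an even set of
$134872$ nodes. This is already more than $\frac7{27}d^3$.
\end{rem}

\section{Filling the interval}

We now show that (\ref{formula}) takes all the values claimed in Main Theorem A.
The parameters $a,\kappa$ give a first approximation to $t$, the parameter $u$
refines it, and the bundle $\G$ makes it exact. For the last step we use a
classical identity of Prouhet--Tarry--Escott type.

\begin{lem}\label{bundles}
Let $Y=2^r$, $r\geq1$, and $c=24(Y-1)$. There are globally generated rank $4$
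bundles $\G_\nu$ on $\PP^3$, $0\leq\nu<Y^3$, such that
$$s_1(\G_\nu)=c,\qquad s_2(\G_\nu)=S_2,\qquad s_3(\G_\nu)=S_3+6\nu,$$
where $0\leq S_2\leq c^2$ and $0\leq S_3\leq c^3$ do not depend on $\nu$.
\end{lem}

\begin{proof}
The two lists
$$(z_1+z_2,\ z_2+z_3,\ z_3+z_1,\ 0),\qquad(z_1+z_2+z_3,\ z_1,\ z_2,\ z_3)$$
have the same sum and the same sum of squares. The sum of the cubes is larger by
$6z_1z_2z_3$ for the second one.

Take the $3r$ triples $(z_1,z_2,z_3)=2^i(1,1,1)$, $2^i(1,1,2)$, $2^i(1,2,2)$,
with $0\leq i<r$. Their products are $1,2,4,\dots,2^{3r-1}$. For each triple
choose the first or the second list, according to the corresponding binary digit
of $\nu$. We obtain integers $l_1,\dots,l_{12r}\geq0$ with the required power
sums. A globally generated bundle of rank $>3$ on $\PP^3$ has a nowhere vanishing
section. So $\bigoplus_i\hol(l_i)$ has a trivial subbundle of corank $4$, and we
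let $\G_\nu$ be the quotient.
\end{proof}

We may assume that $d$ is large, since for bounded $d$ and large $C$ the interval
in Main Theorem A is empty. In what follows $Y$ is a power of $2$ with
$4\sqrt d\leq Y\leq2d^{2/3}$, and
$$c=24(Y-1),\qquad\kappa_0:=1000\,Y.$$
The constants implied by $O(\ )$ are absolute, and $o(\ )$ refers to
$d\ra\infty$.

For $\G=\G_\nu$ formula (\ref{formula}) reads
\begin{equation}\label{formula2}
t=\Theta(a,\kappa)-4u^2(l+2e)-8\nu,
\end{equation}
where, with $l=d-4a-2c$ and $e=a-\kappa$ as before,
$$\Theta(a,\kappa):=\frac{d^3-l^3}6+4e^2(l+2e)-\frac23a^3-a^2c-2aS_2-\frac43S_3.$$
For real $0\leq a\leq d/4$ and $0\leq\kappa\leq2\kappa_0$, expanding gives
\begin{equation}\label{approx}
\begin{split}
\Theta&=2a(d-a)^2+O(d^2Y),\\
\partial\Theta/\partial a&=2(d-a)(d-3a)+O(dY),\\
\partial\Theta/\partial\kappa&=-8a(d-a)+O(dY).
\end{split}
\end{equation}
In particular $0<\partial\Theta/\partial a\leq3d^2$ in this region.

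\begin{defn}
A pair of integers $(a,\kappa)$ is {\bf good} if $0\leq\kappa\leq2\kappa_0$ and
$\kappa+Y\leq a\leq d/4-c/2$, and if (\ref{height}) holds for some odd $m$ and
some integer $j$ with $c\leq j\leq\kappa-Y$.
\end{defn}

\begin{lem}\label{slack}
If $(a,\kappa)$ is good, then $T(d)$ contains every admissible $t>0$ with
$$4d\leq\Theta(a,\kappa)-t\leq dY^2.$$
\end{lem}

\begin{proof}
Theorem \ref{family} applies for all $0\leq u\leq Y$ and $0\leq\nu<Y^3$. Taking
$u=\nu=0$ we see that $\Theta(a,\kappa)$ is admissible. Hence so is
$R:=\Theta(a,\kappa)-t$.

The integer $l+2e=d-2a-2c-2\kappa$ lies between $d/3$ and $d$, and has the parity
of $d$. Therefore $R-4u^2(l+2e)$ is divisible by $8$ for all $u$ of a suitable
parity. Among these $u\geq0$ take the largest one for which this number is non
negative. It exists because $R\geq4d$, and $u+1\leq Y$ because $R\leq dY^2$. By
maximality
$$0\leq R-4u^2(l+2e)<16(u+1)(l+2e)\leq16\,Yd\leq8Y^3.$$
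So this number equals $8\nu$ with $0\leq\nu<Y^3$, and (\ref{formula2}) holds.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
Let $t$ be admissible and in the stated range. We choose the power of two $Y$ as
follows, where $K\geq4$ is an absolute constant to be fixed below.
\begin{enumerate}
\item[(I)] If $0.27\leq t/d^3\leq0.28$, we take $d^{2/3}\leq Y<2d^{2/3}$.
\item[(II)] Otherwise we take $K\sqrt d\leq Y<2K\sqrt d$.
\end{enumerate}
By (\ref{approx}),
$$\Theta(3\kappa_0,\kappa_0)=O(d^2Y),\qquad
\Theta(d/4-\kappa_0,\kappa_0)=\frac9{32}d^3+O(d^2Y).$$
Hence, if $C$ is large enough with respect to $K$, there is in both cases a real
number $a_0\in[3\kappa_0,\,d/4-\kappa_0]$ with $\Theta(a_0,\kappa_0)=t+4d$.

Let $m$ be an odd integer nearest to $\sqrt{(d-a_0)/(8\kappa_0)}$. Then
$m\ra\infty$ and $m^2\leq d/\kappa_0$.

\smallskip
{\bf CLAIM:} {\em a pair of integers $(a,\kappa)$ is good as soon as}
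$$|a-a_0|\leq\frac{\kappa_0}{20},\quad|\kappa-\kappa_0|\leq\frac{\kappa_0}{20},
\quad2\mid\kappa,\quad2m^2\mid d-a+3\kappa+c.$$

Indeed, the inequalities required of $a$ and $\kappa$ are clear. The quotient
$(d-a+3\kappa+c)/m^2$ is an even integer, equal to $(8+o(1))\kappa_0$. Since
$\kappa$ and $c$ are even, (\ref{height}) defines an integer $j$. As
$c\leq0.024\,\kappa_0$, it lies between $0.28\,\kappa_0$ and $0.68\,\kappa_0$,
hence between $c$ and $\kappa-Y$. This proves the claim.

\smallskip
Let $a_1$ be the integer with $a_0-2m^2<a_1\leq a_0$ such that $2m^2$ divides
$d-a_1+3\kappa_0+c$. Then
\begin{equation}\label{start}
0\leq t+4d-\Theta(a_1,\kappa_0)\leq6d^2m^2.
\end{equation}

In case (I) we have $m^2=o(\kappa_0)$, so the pair $(a_1+2m^2,\kappa_0)$ is good.
For this pair
$$4d\leq\Theta-t\leq4d+6d^2m^2\leq4d+\frac{6d^3}{1000\,Y}\leq dY^2,$$
and lemma \ref{slack} gives $t\in T(d)$.

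In case (II) we start from $(a_1,\kappa_0)$ and move by steps $\pm(6,2)$. These
preserve the two divisibility conditions of the claim. As long as we stay in the
square described by the claim, (\ref{approx}) shows that a step $(6,2)$ changes
$\Theta$ by
$$4(d-a_0)(3d-13a_0)+o(d^2).$$
The function $2z(1-z)^2$ takes at $z=3/13$ the value $600/2197=0.273\ldots$,
while its value at $a_0/d$ is $t/d^3+o(1)$. As $t/d^3\notin[0.27,0.28]$, the
ratio $a_0/d$ stays at a fixed distance from $3/13$. So there is an absolute
constant $\eta>0$, independent of $K$, such that for $d$ large every step in one
of the two directions increases $\Theta$ by an amount between $\eta d^2$ and
$13d^2$.

By (\ref{start}), at most $6m^2/\eta+1$ such steps are needed to reach
$\Theta\geq t+4d$. Now $m^2\leq d/\kappa_0\leq\kappa_0/K^2$. We can therefore fix
$K$, depending only on $\eta$, so large that $(a_1,\kappa_0)$ and this number of
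steps stay inside the square. The first pair on our path with $\Theta\geq t+4d$
is then good, and it satisfies
$$4d\leq\Theta-t\leq4d+13d^2\leq dY^2.$$
Again $t\in T(d)$ by lemma \ref{slack}.
\end{proof}

\begin{proof}[Proof of Corollary C]
The upper bound follows from Main Theorem A. For the lower bound let
$x=d^{5/2}/100$. There are at least $x/16-1$ admissible integers in $[x/2,x]$,
and by Main Theorem B at most $0.0092\,x$ of them belong to $T(d)$ when $d$ is
large.
\end{proof}

The constant $9/32$ comes from the condition $l\geq0$, which allows us to vary
$h$ in proposition \ref{nodal}. It is a limit of our construction, and we do not
claim that it is the limit for even sets.

\begin{prob}
What is the largest constant $\theta$ such that, for every $\epsilon>0$ and all
large $d$, the set $T(d)$ contains every admissible integer between $Cd^{5/2}$
and $(\theta-\epsilon)d^3$? By Main Theorem A and Miyaoka's inequality,
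$\frac9{32}\leq\theta\leq\frac49$.
\end{prob}

\end{document}
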